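# Persistent path homology below matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give faster algorithms for the one-dimensional persistent path homology of a digraph with $n$ vertices and $m$ edges. With the current bounds on matrix multiplication, the barcode can be computed in randomized time $O(m^{2.172})$ and in deterministic time $O(n^{3.876})$. For planar digraphs it can be computed in deterministic time $O(n^{1.626})$. The previous exponents were $2.25$, $4.5$ and $2.25$. The first result follows from a theorem on sparse matrices, which also computes the full barcode of any filtered simplicial complex with $N$ simplices in randomized time $O(N^{2.172})$.

## 1. Introduction

Let $G$ be a digraph with $n$ vertices and edge set $E=\{e_1,\dots,e_m\}$. It has no loops, parallel edges or isolated vertices; opposite edges are allowed. Let $G_t$ be the spanning subgraph with edges $e_1,\dots,e_t$. We want the barcode of
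$$H_1(G_0)\to H_1(G_1)\to\cdots\to H_1(G_m),$$
where $H_1$ is path homology. Weighted digraphs reduce to this case by sorting the edges.

Coefficients lie in a fixed finite field $\mathbb F$; Section 7 treats other fields. The notation $\hat O(\cdot)$ hides a factor $(\text{input size})^\varepsilon$, for any fixed $\varepsilon>0$.

Write $\omega(a,b,c)$ for the exponent of multiplying an $N^a\times N^b$ matrix by an $N^b\times N^c$ matrix, and $\omega=\omega(1,1,1)$. Following work of OpenAI and of Uznański, the preprint [1, Theorems 1.1 and 1.2] gives, over every field,
$$\omega\le 9/4,\qquad \omega(\beta,1,\beta)\le(1+\beta/2)^2\quad(0\le\beta\le1).\tag{1}$$
We use (1) only to evaluate exponents numerically.

### Previous results

Chowdhury and Mémoli [6] gave an $O(n^9)$ algorithm. Dey, Li and Wang [7] improved this to $O(rm^{\omega-1}+m\alpha(n))$. Here $\alpha$ is the inverse Ackermann function, $\mathsf a(G)$ is the arboricity, and
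$$r=\min\Big\{\mathsf a(G)m,\ \sum_{(u,v)\in E}(d_{in}(u)+d_{out}(v))\Big\}.$$
For planar digraphs their bound is $O(n^\omega)$.

I know of no better bound stated for this problem, but one follows from known tools. The algorithm of Storjohann and Yang [20] finds the earliest column basis of a matrix in Monte Carlo time $\hat O(\mathrm{nnz}+\mathrm{rank}^\omega)$, where nnz counts nonzero entries. Applying it to the matrix of [7] and then eliminating densely gives $\hat O(m^\omega)$. We take this stronger bound as the baseline.

For general filtered complexes with $N$ simplices, the best worst-case bound I know is $O(N^\omega)$, due to Milosavljević, Morozov and Škraba [18]. Faster algorithms were known when few bars are requested [3, 4], or under separator hypotheses [14].

### New results

Define
$$\gamma=\min_{0\le\beta\le1}\max\{3-\beta,\ 1-\beta+\omega(\beta,1,\beta)\}.$$
Take $\beta=1/(\omega-1)$ and use $\omega(\beta,1,\beta)\le1-\beta+\beta\omega$. This gives
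$$2\le\gamma\le\omega-\frac{(\omega-2)^2}{\omega-1},$$
so $\gamma<\omega$ unless $\omega=2$. Taking $\beta=2\sqrt2-2$ in (1) gives $\gamma\le5-2\sqrt2<2.172$.

**Theorem 1.** The one-dimensional persistent path homology barcode can be computed

- **(a)** in Monte Carlo time $\hat O(m+\min\{m,r\}^{\gamma})$;
- **(b)** in Monte Carlo time $\hat O(m\,n^{3(\omega-1)/2})$;
- **(c)** in deterministic time $\hat O(n^{(3\omega+1)/2})$;
- **(d)** in deterministic time $\hat O(n^{(\omega+1)/2})$ if $G$ is planar.

Part (c) uses Boolean matrix products, so there $\omega$ means the larger of the exponents over $\mathbb F$ and $\mathbb Q$. With (1), the worst-case bounds compare as follows.

| | [7] | [7] with [20], randomized | This paper |
|---|---|---|---|
| In terms of $m$ | $m^{2.75}$ | $m^{2.25}$ | $m^{2.172}$, randomized |
| In terms of $n$ | $n^{5.5}$ | $n^{4.5}$ | $n^{3.875}$, deterministic |
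| Planar | $n^{2.25}$ | $n^{2.25}$ | $n^{1.625}$, deterministic |

For dense digraphs and planar digraphs, the new bounds are subquadratic in $m$. Parts (c) and (d) remain polynomial improvements even if $\omega=2$.

Part (a) comes from the following general theorem. The pivots of a matrix, defined in Section 2, are its persistence pairs.

**Theorem 2.** The pivots of a matrix with $N$ rows, $q$ columns and $O(\log N)$ nonzero entries per column can be computed in Monte Carlo time $\hat O(q+N^\gamma)$.

A simplicial complex with $N$ simplices has dimension $O(\log N)$. Hence *the full barcode of any filtration of it can be computed in time $\hat O(N^\gamma)$*.

Parts (b) and (c) rest on a structural fact: modulo $O(n^{3/2})$ suitable edges, the boundary spaces of the entire filtration can be maintained by union–find (Lemma 9). Part (d) uses nested dissection.

## 2. Preliminaries

### Randomness

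"With high probability" means with failure probability at most any prescribed inverse polynomial in the input size. Randomized algorithms work in an extension of $\mathbb F$ of sufficiently large polynomial size. This preserves ranks and costs a polylogarithmic factor. By the Schwartz–Zippel lemma, each nonzero polynomial considered below is then nonzero at a random point with high probability. Subroutines use fresh randomness, and we take a union bound over all calls.

### Pivots

A matrix is *reduced* if the topmost nonzero entries of its nonzero columns lie in distinct rows. Every matrix $A$ has a reduced form $AU$, with $U$ invertible and upper triangular. The positions of those topmost entries are the *pivots* of $A$.

The rank of every top-left block of $A$ equals the number of pivots in that block. So the pivots do not depend on $U$, and they are compatible with transposition. They are also unchanged by $A\mapsto LAU$, for invertible lower triangular $L$ and upper triangular $U$. They form the *rank profile matrix* of [8].

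A *partial permutation matrix* is a $0/1$ matrix with at most one $1$ in each row and column. A reduced matrix equals $LP$, where $P$ is the partial permutation matrix of its pivots and $L$ is invertible and lower triangular.

The *column profile* $\operatorname{cp}(A)$ is the set of columns not spanned by earlier columns. These are exactly the pivot columns. Deleting non-pivot columns or rows leaves the pivots unchanged. We write $A[J]$ for the submatrix with columns $J$.

### Cited tools

Call a matrix *$N$-sparse* if it has $O(N)$ rows and columns and $\hat O(N)$ nonzero entries.

- **(T1)** A matrix with at most $h$ rows and columns can be factored as $LPU$, with factors as above, in deterministic time $\hat O(h^\omega)$ [17, 8]. This gives its pivots and a reducing transformation.
- **(T2)** For Hankel matrices with $O(N)$ rows and columns, matrix–vector products and nonsingular linear systems take time $\hat O(N)$ [2].
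- **(T3)** The rank of an $N$-sparse matrix can be computed in Monte Carlo time $\hat O(N^2)$ [21, 12].
- **(T4)** A nonsingular $N$-sparse matrix can be inverted in expected time $\hat O(N^{3-\beta}+N^{\omega(1,\beta,1)})$, for any fixed $\beta\in[0,1]$ [3, Section 2].

Since $\omega(1,\beta,1)\le1-\beta+\omega(\beta,1,\beta)$, the inversion in (T4) can be done in time $\hat O(N^\gamma)$.

### Path homology as a pivot problem

A *short path* is a directed walk of length $0$, $1$ or $2$; the walk $u\to v\to u$ is allowed. For a short path $p$, let $\sigma(p)\in\mathbb F^E$ be the sum of its edges. Its *time* is the largest index of one of its edges, or $0$ if it has none.

We have $H_1(G_t)=Z_t/B_t$, where $Z_t$ is the usual cycle space. By [7, Theorem 3.1] (see also [11]), $B_t$ is spanned by the following vectors, taken over all such configurations in $G_t$ on distinct vertices:

- *bigons* $(u,v)+(v,u)$;
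- *triangles* $(u,v)+(v,w)-(u,w)$;
- *squares* $(u,v)+(v,w)-(u,v')-(v',w)$.

Equivalently, $B_t$ is spanned by the differences $\sigma(p)-\sigma(p')$, where $p,p'$ are short paths in $G_t$ with the same start and end.

A *relation matrix* has rows $e_m,\dots,e_1$, in that order from the top. Its columns carry nondecreasing times, and those of time at most $t$ span $B_t$.

Its pivots determine the barcode. A pivot in row $e_s$ and in a column of time $t$ gives the bar $[s,t)$, which is discarded if $s=t$. An edge $e_s$ that closes an undirected cycle and is not a pivot row gives $[s,\infty)$. Indeed, for $s\le t$, the reduced columns show that
$$\dim(Z_s\cap B_t)=\dim(\langle e_1,\dots,e_s\rangle\cap B_t)$$
is the number of pivots in rows $e_1,\dots,e_s$ and columns of time at most $t$. The map $H_1(G_s)\to H_1(G_t)$ has rank $\dim Z_s$ minus this number.

To obtain a *standard* relation matrix, list the short paths $p_1,p_2,\dots$ in any order of nondecreasing time. Let $p_j^*$ be the first path in the list with the same start and end as $p_j$. Column $j$ is
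$$c_j=\sigma(p_j)-\sigma(p_j^*),$$
and it carries the time of $p_j$.

Let $q$ be the number of paths of length two. Then
$$q\le\min\{mn,m^2\},\qquad 2q=\sum_{(u,v)\in E}(d_{in}(u)+d_{out}(v)).$$
At most one path with a given start and end has length less than two. So a standard matrix has at most $q$ nonzero columns, each with at most four nonzero entries. It can be built in time $\hat O(m+q)$.

## 3. Pivots of sparse matrices

Fix $\beta$ attaining the minimum in the definition of $\gamma$, and put
$$b=\lceil N^\beta\rceil,\qquad \tau=N^2+N^{\omega(\beta,1,\beta)}.$$
Then $(N/b)\tau=O(N^\gamma)$. We will find all pivots from $O((N/b)\log N)$ Schur complements of order at most $b$. Each is computed directly from the original matrix, so fill-in never accumulates.

A *random Hankel matrix* has entries $T_{ij}=x_{i+j}$, with the $x_l$ independent and uniform. Preconditioning of this kind goes back to [12], and is used for rank profiles in [19].

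**Lemma 3.** Suppose $Z$ has $d$ columns and rank $d$. If $T$ is a random Hankel matrix with at least $d$ rows, then the top $d\times d$ block of $TZ$ is nonsingular with high probability.

*Proof.* After invertible column operations, the last nonzero entries of the columns of $Z$ lie in rows $\ell_1<\dots<\ell_d$. Within the top block of $TZ$, the variable $x_{d+\ell_d}$ occurs only in entry $(d,d)$. Its coefficient in the determinant is a nonzero multiple of the leading minor of order $d-1$. By induction, the determinant is a nonzero polynomial. ∎

Call a matrix *fast* if it has $O(N)$ rows and columns, and both it and its transpose can be applied to a vector in time $\hat O(N)$. Submatrices of fast matrices are fast. So are products and concatenations of a bounded number of them.

**Lemma 4.** Let $M,X,Y$ be fast, with $M$ nonsingular. If $X$ has at most $b$ rows and $Y$ has at most $b$ columns, then $XM^{-1}Y$ can be computed in Monte Carlo time $\hat O(\tau)$.

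*Proof.* We use the scalar case of the Krylov–Hankel factorization of Eberly, Giesbrecht, Giorgi, Storjohann and Villard [9].

Let $h$ be the order of $M$, and let $T$ be a random $h\times h$ Hankel matrix. By Lemma 3, all leading principal minors of $TM$ are nonzero with high probability. Let $D$ be a random diagonal matrix, $\Gamma=DTMD$, and $u$ the all-ones vector. Let $K$ have columns $\Gamma^iu$ and let $\tilde K$ have rows $u^{\mathsf T}\Gamma^i$, for $0\le i<h$.

The determinant of $K$ is a nonzero polynomial in the entries of $D$. To see this, set the last diagonal entry of $D$ to zero. The last row of $K$ becomes $(1,0,\dots,0)$, and $\det K=\pm\det\Gamma'\det K'$, where primes denote the same construction for the leading block of order $h-1$. Now use induction. The same argument applies to $\tilde K$.

Thus, with high probability, the Hankel matrix $H=\tilde K\Gamma K$ is nonsingular. Its entries are $u^{\mathsf T}\Gamma^{i+j+1}u$. Since $M^{-1}=D\Gamma^{-1}DT$ and $\Gamma^{-1}=KH^{-1}\tilde K$,
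$$XM^{-1}Y=(XDK)\,\big(H^{-1}\tilde KDTY\big).$$

Computing $K$, $\tilde K$, $H$, $XDK$ and $\tilde KDTY$ takes $O(N)$ products of fast matrices with vectors. Applying $H^{-1}$ takes at most $b$ Hankel solves. These steps cost $\hat O(N^2)$. It remains to multiply two explicit matrices of sizes at most $b\times h$ and $h\times b$. ∎

**Lemma 5.** Let $[A_0\mid A_1]$ be $N$-sparse, where $A_1$ has $h$ columns. The columns of $A_1$ that belong to $\operatorname{cp}[A_0\mid A_1]$ can be found in Monte Carlo time $\hat O(\lceil h/b\rceil\tau)$.

*Proof.* Split $A_1$ into blocks of at most $b$ columns. When treating a block, put all earlier columns into $A_0$. So assume $h\le b$.

Compute $\rho=\operatorname{rank}A_0$ by (T3). Choose random Hankel matrices $T_2$ with $\rho$ columns and $T_1$ with $\rho+h$ rows. Write
$$T_1[A_0T_2\mid A_1]=\begin{pmatrix}M&Y\\X&W\end{pmatrix},$$
where $M$ has order $\rho$. By Lemma 3 and its transpose, the following hold with high probability:

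- $A_0T_2$ has the same column space as $A_0$;
- $T_1$ is injective on the column space of $[A_0\mid A_1]$, which has dimension at most $\rho+h$;
- $M$ is nonsingular.

Eliminating $X$ by row operations shows that the required columns are $\operatorname{cp}(W-XM^{-1}Y)$. All four blocks are fast, so Lemma 4 and (T1) finish the proof. ∎

The next step uses bisection, as Chen and Kerber [4] do. Its cost, however, is charged to groups of $b$ pivots rather than to individual pivots.

**Proposition 6.** The pivots of an $N$-sparse matrix $A$ can be computed in Monte Carlo time $\hat O(N^\gamma)$.

*Proof.* Apply Lemma 5 to the transpose, with $A_0$ empty, and delete the non-pivot rows. Now $A$ has independent rows, say $d$ of them.

Let $A^{(i)}$ consist of the first $i$ rows, and put $J_i=\operatorname{cp}(A^{(i)})$. These are the columns of the pivots in the first $i$ rows. So the sets $J_i$ are nested and $|J_i|=i$. We know $J_0=\varnothing$, and Lemma 5 gives $J_d$.

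For $a\le i\le c$, we claim that
$$\operatorname{cp}\big[A^{(i)}[J_a]\ \big|\ A^{(i)}[J_c\setminus J_a]\big]=J_i.\tag{2}$$
Each block keeps its original column order. In $A^{(i)}$, every column outside $J_i$ is a combination of earlier columns in $J_i$. Those columns still precede it after $J_a\subseteq J_i$ is moved to the front. Hence the left side of (2) is contained in $J_i$. The matrix in (2) has rank $i$, so equality holds.

Given $J_a$ and $J_c$ with $c-a>b$, use (2) and Lemma 5 to find $J_i$ at the midpoint $i$. This costs $\hat O((c-a)\tau/b)$. Recurse on both halves, starting from $(a,c)=(0,d)$.

When $c-a\le b$, write
$$\big[A^{(c)}[J_a]\ \big|\ A^{(c)}[J_c\setminus J_a]\big]=\begin{pmatrix}M&Y\\X&W\end{pmatrix},$$
where $M=A^{(a)}[J_a]$ is nonsingular. By (2), the first $i-a$ rows of $W-XM^{-1}Y$ have column profile $J_i\setminus J_a$. So the pivots of this Schur complement are the pivots of $A$ in rows $a+1,\dots,c$. Lemma 4 and (T1) find them in time $\hat O(\tau)$.

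There are $O(N/b)$ leaves and $O(\log N)$ levels. Each level costs $\hat O(N\tau/b)$. ∎

We next remove redundant columns. The second case of the following lemma is needed in Section 5.

**Lemma 7.** Let $A$ have $N$ rows, $q$ columns and $O(\log N)$ nonzero entries per column. Let $\Phi$ be a $k\times N$ matrix, with $1\le k\le N$. Then $\operatorname{cp}(\Phi A)$ can be computed in Monte Carlo time

1. $\hat O(q+N^\gamma)$, if $\Phi$ is the identity;
2. $\hat O(q+Nk^{\omega-1})$, if $\Phi$ is any explicitly given matrix.

*Proof.* We use the sampling argument of Karger, Klein and Tarjan [13]. Put $W=\Phi A$, and let $C_0$ be its set of columns. Obtain $C_{l+1}$ by keeping each member of $C_l$ independently with probability $1/2$. With high probability, the set is empty after $O(\log(N+q))$ steps. We work backwards from that point.

Suppose $J=\operatorname{cp}(W[C_{l+1}])$ is known. Call a column of $C_l$ *light* if it is not spanned by the earlier columns of $C_{l+1}$, or equivalently of $J$. The light columns contain $\operatorname{cp}(W[C_l])$, so they have the same column profile as $W[C_l]$.

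Reveal the sampling coins from left to right. Whether a column is light is determined before its coin is revealed. Each light column that is kept increases the rank of the sample, which can happen at most $k$ times. By a Chernoff bound, there are $O(k+\log(N+q))$ light columns with high probability.

To find them, compute $\operatorname{cp}[W[J]\mid I]$, and so extend $W[J]$ by unit vectors to a nonsingular matrix $M$. Let $y_1,\dots,y_k$ be the rows of $M^{-1}\Phi$. Choose random scalars $\xi_j$ and compute all the sums
$$z_i=\sum_{j>i}\xi_jy_j\qquad(0\le i\le k)$$
with $O(kN)$ operations. A column $\Phi a$ preceded by exactly $i$ members of $J$ is light if and only if $y_ja\ne0$ for some $j>i$. With high probability, this is equivalent to $z_ia\ne0$. Since $a$ is sparse, all these tests together cost $\hat O(q)$.

In case 1, the profiles and the inverse cost $\hat O(N^\gamma)$, by Proposition 6 and (T4). In case 2, form only the columns of $W$ whose profile is needed, and use dense algorithms. The dominant cost is $\hat O(Nk^{\omega-1})$, for the product $M^{-1}\Phi$. ∎

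**Proof of Theorem 2.** By Lemma 7(1), find the at most $N$ pivot columns. Apply Proposition 6 to them. ∎

**Proof of Theorem 1(a).** Delete the zero rows and columns of a standard relation matrix. At most $N=\min\{m,4q\}=O(\min\{m,r\})$ rows and $q\le N^2$ columns remain. Apply Theorem 2. ∎

## 4. Partial permutation matrices with a few extra rows

The remaining parts of Theorem 1 use the following deterministic lemma.

**Lemma 8.** Let $k\ge1$, and let $A$ have $h$ columns. Suppose a set $S$ of at most $k$ rows is given explicitly, and the other rows form a partial permutation matrix, given by the list of its ones. The rows of $S$ may lie anywhere in the row order. Let $R$ be another explicit matrix, with $h$ columns and at most $k$ rows.

In time $\hat O((h+k)k^{\omega-1})$ one can compute the pivots of $A$ and the matrix $RU$, for some invertible upper triangular $U$ such that $AU$ is reduced.

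*Proof.* Append the rows of $R$ as *passive* rows. They undergo all column operations but never supply pivots. Process the columns from left to right in batches of $k$.

At any stage, let $Q$ be the set of pivot rows found so far. Let $V$ be the span of the reduced columns that have pivots, including their passive entries. Restriction to $Q$ is an isomorphism $V\to\mathbb F^Q$, by triangularity. So every vector $x$ has a unique representative $\Pi x\in x+V$ that vanishes on $Q$. The map $\Pi$ is linear. We store $\Pi s$ for the unit vector $s$ of each row in $S$.

Call a row of $A$ *touched* if it belongs to $S$ or has its $1$ in a processed column. All rows of $Q$ are touched. Suppose $g$ processed columns have a $1$ outside $S$. Then there are $|S|+g$ touched rows. These $g$ columns of $A$ are independent, so $|Q|\ge g$. Thus at most $k$ touched rows lie outside $Q$. The stored vectors are supported on these rows and the passive rows, so they fit in a $2k\times k$ matrix.

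For the next batch, replace each column $a$ by $\Pi a$. This only adds multiples of earlier columns. The map $\Pi$ fixes the unit vectors of untouched and passive rows, so the replacement needs one matrix product of order $O(k)$.

The new columns vanish on $Q$ and occupy at most $2k$ non-passive rows. Reduce them by (T1), applying the same transformation to the passive rows. Their pivot rows $Q'$ are disjoint from $Q$, so all processed columns together are reduced.

Finally, let $Y$ consist of the new columns that have pivots. Update each stored vector by
$$x\longmapsto x-Y\,(Y|_{Q'})^{-1}\,x|_{Q'}.$$
The result vanishes on $Q\cup Q'$, as required. Each of the $\lceil h/k\rceil$ batches costs $\hat O(k^\omega)$. ∎

## 5. Dense digraphs

### 5.1 A small core

Call a subspace $V\subseteq\mathbb F^E$ *graphic* if it is spanned by vectors $x-y$ with $x,y\in E\cup\{0\}$. These pairs define a graph on $E\cup\{0\}$, whose components we call *classes*. A difference $x-y$ lies in $V$ exactly when $x$ and $y$ are in the same class. In particular, an edge lies in $V$ exactly when it is in the class of $0$.

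Suppose $V$ is graphic, and each of $p_j$ and $p_j^*$ has at most one edge outside $V$. Let $x$ and $y$ be those edges, with $0$ in place of a missing one. Then
$$c_j=x-y+(\text{a signed sum of edges lying in }V).\tag{3}$$
So $V+\langle c_j\rangle$ is graphic, and is obtained by merging the classes of $x$ and $y$.

For a standard relation matrix and a set $S\subseteq E$, put
$$V_j=\langle S\rangle+\langle c_1,\dots,c_j\rangle.$$
Call $S$ a *core* if every path $p_j$ of length two has an edge in $V_{j-1}$. In that case, (3) and induction show that every $V_j$ is graphic.

**Lemma 9.** In deterministic time $\hat O(m+q)$ one can find a standard relation matrix and a core $S$ with $|S|\le2n^{3/2}+2n$.

*Proof.* We build the list of paths and the set $S$ together. Let $V$ be the span of the current $S$ and the columns produced so far. Start with $S=\varnothing$ and list the paths of length zero.

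All paths of time $t\ge1$ contain $e_t$. First list the one-edge path $e_t$ and the two-edge paths whose other edge is already in $S$. Then list the remaining paths of time $t$. Just before listing a two-edge path with both edges outside $V$, *select* it: add both its edges to $S$.

By (3), $V$ stays graphic, so union–find implements the procedure in the stated time. The final $S$ is a core, since enlarging $S$ only enlarges the spaces involved.

Selected paths are edge-disjoint. At most one is selected at each time $t$, because afterwards $e_t\in S$. Let $s_v$ be the number of selected paths with middle vertex $v$.

A *mixed path* consists of the first edge of one selected path and the second edge of a different selected path with the same middle vertex. There are $\sum_v s_v(s_v-1)$ mixed paths. We claim that no two have the same start and end.

Suppose two do. Their middle vertices differ, so their four edges come from four different selected paths. Let the last of these be selected at time $t$, and let $e$ be the edge it contributes. The other three edges have indices less than $t$ and were in $S$ before time $t$.

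If $e\ne e_t$, both mixed paths have time less than $t$. If $e=e_t$, one has time less than $t$ and the other belongs to the first group listed at time $t$. In either case, both were listed before the selection. Their difference was then in $V$, as were three of its four edges. Hence $e\in V$, contradicting the selection rule.

The claim gives $\sum_vs_v(s_v-1)\le n^2$. As in the classical bound for graphs without four-cycles, Cauchy–Schwarz yields $\sum_v\max\{s_v-1,0\}\le n^{3/2}$. Therefore $|S|=2\sum_vs_v\le2n^{3/2}+2n$. ∎

### 5.2 Reduction to the core

Fix the matrix $A$ and the core $S$ from Lemma 9, and put $k=|S|\le m$. We may assume $k\ge1$, since otherwise there are no two-edge paths and $A=0$.

**Lemma 10.** In deterministic time $\hat O(q+mk)$ one can compute a $k\times m$ matrix $\Phi$ with the following property. Given $\operatorname{cp}(\Phi A)$, the pivots of $A$ can be computed in deterministic time $\hat O(mk^{\omega-1})$.

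*Proof.* Run union–find again, now starting from $V_0=\langle S\rangle$. Call $c_j$ a *link* if $c_j\notin V_{j-1}$. There are at most $m$ links, and
$$V_j=\langle S\rangle\oplus\langle\text{links }c_i:i\le j\rangle.\tag{4}$$

*Construction of $\Phi$.* We construct a linear map $\Phi:\mathbb F^E\to\langle S\rangle$ that fixes $S$ and annihilates every link.

For each link $c_j$, take the pair $\{x,y\}$ from (3), with $V=V_{j-1}$. These pairs form a forest on $(E\setminus S)\cup\{0\}$. Root each tree, using $0$ as the root of its own tree. Set $\Phi(s)=s$ for $s\in S$, and set $\Phi=0$ on the roots. For each non-root $x$, determine $\Phi(x)$ from the equation $\Phi(c_j)=0$, where $c_j$ is the link joining $x$ to its parent.

This is not circular. Let $\theta(x)$ be the least $i$ with $x\in V_i$, or $\infty$ if there is none. For a non-root $x$, it is the largest link index on the forest path from $x$ to $0$, or $\infty$ if there is no such path. Process the non-roots by increasing $\theta$, breaking ties by increasing depth. The parent of $x$ has no larger $\theta$ and has smaller depth. Each remaining edge $e$ of $c_j$ satisfies $\theta(e)<j\le\theta(x)$. So all the values needed are already known. The total cost is $O(mk)$ field operations.

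*Column operations.* If $c_j$ is not a link, then by (4) the vector $c_j-\Phi c_j$ is a combination of earlier links. Replace $c_j$ by $\Phi c_j$.

For links we use the elder rule. Represent each class by its oldest member, where $0$ is older than every edge. When $c_j$ merges two classes, let $x_j$ be the younger representative and $y_j$ the older. Neither belongs to $S$, because $S$ lies in the class of $0$. We have $x_j-y_j\equiv\pm c_j\pmod{V_{j-1}}$. By (4), the vector
$$x_j-y_j-\Phi(x_j-y_j)$$
equals $\pm c_j$ plus a combination of earlier links. Replace $c_j$ by it.

Together these replacements form an invertible upper triangular transformation, so they preserve the pivots.

*Row operations.* Outside the rows $S$, non-link columns are now zero, and link column $j$ is $x_j-y_j$. Its topmost nonzero entry is in row $x_j$. The $x_j$ are distinct, since each ceases to be a representative. Thus the rows outside $S$ form a reduced matrix $LP$, where $P$ has its ones at the positions $(x_j,j)$. The matrix $L$, extended by the identity on $S$, is still lower triangular. So we may replace these rows by $P$.

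*Deleting columns.* In $\Phi A$, all link columns are zero. Therefore each transformed non-link column outside $\operatorname{cp}(\Phi A)$ is spanned by earlier transformed non-link columns, and can be deleted. At most $m+k$ columns remain. Only these need to be written down, at a cost of $O(k)$ each. Apply Lemma 8. ∎

**Proof of Theorem 1(b).** Combine Lemmas 9, 10 and 7(2). The total time is $\hat O(q+mk^{\omega-1})$, where $q\le mn$ and $k=O(n^{3/2})$. ∎

**Proof of Theorem 1(c).** It remains to compute $\operatorname{cp}(\Phi A)$ deterministically.

First, given one row vector $\phi\in\mathbb F^E$, we can find the first nonzero entry of $\phi A$, or detect that there is none, in time $\hat O(n^\omega)$. The functional $\phi$ vanishes on $B_t$ exactly when $\phi(\sigma(p))$ depends only on the start and end of the short path $p$ in $G_t$. For each $a\in\mathbb F$, form the adjacency matrix of the edges of $G_t$ on which $\phi$ equals $a$. The $|\mathbb F|^2$ Boolean products of these matrices give all values attained by two-edge paths between each pair of vertices. This decides the condition. Binary search finds the first $t$ at which it fails, and we then scan the $O(n)$ columns of time $t$.

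Now use recursive row elimination. Given an $h\times m$ matrix $\Psi$, we compute a matrix $\Psi'$ such that the rows of $\Psi'A$ form a basis of the row space of $\Psi A$ and have distinct first nonzero positions. The set of these positions is $\operatorname{cp}(\Psi A)$.

The case $h=1$ was just described. Otherwise, split the rows into halves $\Psi_1,\Psi_2$. Recursion on $\Psi_1$ gives $\Psi_1'$ and its set of positions $J$. Replace $\Psi_2$ by
$$\Psi_2-(\Psi_2A[J])(\Psi_1'A[J])^{-1}\Psi_1'.$$
The inverse exists by triangularity, and now $\Psi_2A$ vanishes on $J$. Recurse on $\Psi_2$ and stack the two results.

The replacement costs $\hat O(mh^{\omega-1})$. Starting from $\Psi=\Phi$, the whole algorithm takes time
$$\hat O(q+mk^{\omega-1}+kn^\omega).$$
This is $\hat O(n^{(3\omega+1)/2})$, because $q\le n^3$, $m\le n^2$, $k=O(n^{3/2})$ and $\omega\ge2$. ∎

## 6. Planar digraphs

Assume the underlying simple graph of $G$ is planar. We choose a relation matrix with small separators, and then apply nested dissection [10, 15], using Lemma 8 to combine the pieces.

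### 6.1 Essential squares

Give $e_i$ weight $2^i$, and give a set of edges the sum of their weights. We only compare sets of bounded size, which can be done from the indices.

A *wedge on* a pair $\{x,x'\}$ consists of two edges joining a third vertex to $x$ and to $x'$. Wedges on a pair have four types, according to the directions of the two edges. The lightest wedge of each type is called *leading*.

A square has two *diagonals*, its pairs of opposite vertices. For each diagonal, it consists of two wedges on that pair. Call the square *essential* if, for each diagonal, at least one of the two wedges is leading. This is a symmetric form of the pruning rules in [7]. The *generators* are the bigons, triangles and essential squares, each taken once up to sign.

**Lemma 11.** The generators, sorted by their largest edge index, form a relation matrix. There are $O(n)$ of them. They can be listed, together with the leading wedges on their diagonals, in time $\hat O(n^{3/2})$.

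*Proof.* We show that every non-essential square is a combination of lighter squares and bigons. Lighter sets appear no later in the filtration, so induction on weight then proves the first assertion.

Let the square be formed by $p=(u\to v\to w)$ and $p'=(u\to v'\to w)$. If neither wedge on $\{u,w\}$ is leading, let $p_0$ be the leading wedge of their type. The square is the difference of the lighter squares $\sigma(p)-\sigma(p_0)$ and $\sigma(p')-\sigma(p_0)$.

Otherwise, neither wedge on $\{v,v'\}$ is leading. Put $f(z)=(z,v)-(z,v')$ and $g(z)=(v,z)-(v',z)$. Let $u_0$ and $w_0$ be the third vertices of the leading wedges of these two types. The square is
$$f(u)+g(w)=[f(u)+g(w_0)]+[f(u_0)+g(w)]-[f(u_0)+g(w_0)].$$
Each bracket is a lighter square or a difference of two lighter bigons.

For the enumeration we follow Chiba and Nishizeki [5]. Order the vertices by increasing degree $d$ in the underlying simple graph. List all wedges $x-y-x'$ whose third vertex $y$ precedes $x$. There are $O(n)$ of them, because $\sum_{xy}\min\{d(x),d(y)\}=O(n)$ for a planar graph [5]. Every triangle contains a listed wedge, and bigons are read off from the edges.

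In a square, both wedges on the diagonal through its last vertex are listed. So every essential square is the union of a listed wedge and a leading wedge on the same pair. This gives $O(n)$ candidates, which we then test on their other diagonals.

Both steps need the leading wedges on $O(n)$ distinct pairs. For each pair, scan the neighbours of its lower-degree vertex. Pairs with a vertex of degree at most $\sqrt n$ cost $\hat O(n^{3/2})$ in total. There are $O(\sqrt n)$ vertices of larger degree, so the remaining pairs cost $\hat O(\sqrt n\sum_xd(x))=\hat O(n^{3/2})$. ∎

**Lemma 12.** Any set $C$ of $h\ge2$ generators can be split, in time $\hat O(h)$, into two parts of size at most $3h/4$ such that only $O(\sqrt h)$ edges occur in both parts.

*Proof.* Let $G_C$ be the simple planar graph underlying the edges of these generators. Assign to each vertex a mass equal to the number of generators in $C$ through it. The total mass is at most $4h$. A bounded number of applications of the linear-time planar separator theorem [16] give a set $X$ of $O(\sqrt h)$ vertices such that each component of $G_C-X$ has mass at most $h/2$.

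Mark the following directed edges, where neighbours are taken in $G_C$:

1. edges used by $C$ with both ends in $X$;
2. edges used by $C$ that join $X$ to a vertex outside $X$ with at least three neighbours in $X$;
3. the edges of the leading wedges on each pair that is both a diagonal of a square in $C$ and the entire neighbourhood in $X$ of a vertex outside $X$.

Each rule marks $O(|X|)$ edges. For the first, this follows from planarity. For the second, suppose $y$ outside vertices and $e$ undirected edges are involved. Bipartite planarity gives $3y\le e\le2(|X|+y)$, so $e\le6|X|$. For the third, choose one such outside vertex for each pair. Suppressing these vertices gives a simple planar graph on $X$, so there are at most $3|X|$ pairs. Each contributes at most eight edges.

We claim that the unmarked edges of a generator touch at most one component of $G_C-X$. The only generator that can meet two components is a square with cyclic vertex order $x,y,x',y'$, where $x,x'\in X$ and $y,y'$ lie in different components. If $y$ or $y'$ has at least three neighbours in $X$, rule 2 marks its wedge. Otherwise rule 3 applies to $\{x,x'\}$, and it marks one of the two wedges because the square is essential. This proves the claim.

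Group the generators by the component that their unmarked edges touch. Put each generator with no unmarked edges in a group of its own. Every group has size at most $h/2$, and only marked edges occur in more than one group. Add groups to the first part until it has at least $h/4$ generators. Both parts then have size at most $3h/4$. ∎

### 6.2 Proof of Theorem 1(d)

Let $A$ be the relation matrix from Lemma 11. Split its columns recursively by Lemma 12. This gives a tree of depth $O(\log n)$.

Consider a node with column set $C$, and a row with a nonzero entry in $C$. Call the row *interior* if all its nonzero entries lie in $C$, and *boundary* otherwise. Each boundary row occurs on both sides of the split at some ancestor. Summing the geometrically decreasing bounds of Lemma 12 shows that there are $O(\sqrt n)$ boundary rows. There are also at most $4|C|$.

For each node we compute two things:

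- the pivots of the submatrix of $A[C]$ formed by the interior rows;
- the boundary rows of $A[C]U_C$, where $U_C$ is an invertible upper triangular matrix that reduces this submatrix.

Rows and columns always keep their original order, and $U_C$ is not stored. Leaves are trivial.

Let $C$ have children $C_1,C_2$. Applying $U_{C_1}$ and $U_{C_2}$ to their respective columns gives an upper triangular transformation $U'$ of $A[C]$. In $A[C]U'$, the rows interior to a child form a reduced matrix $LP$, and $P$ is known from the children. Every other nonzero row is a boundary row of each child that it meets, so it is known explicitly.

Apply Lemma 8 with $P$ in place of $LP$. Take $S$ to be the explicit rows that are interior to $C$, and $R$ to be the boundary rows of $C$. Let $U''$ be the resulting transformation.

Left multiplication by an invertible lower triangular matrix preserves the topmost nonzero position of every column. Thus restoring the factor $L$, extended by the identity on $S$, leaves the matrix reduced with the same pivots. So $U_C=U'U''$ has the required properties.

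Here $k=O(\min\{|C|,\sqrt n\})$, so the node costs $\hat O(|C|\,n^{(\omega-1)/2})$. Summing over the tree gives $\hat O(n^{(\omega+1)/2})$, which also covers the cost of Lemma 11. At the root every nonzero row is interior, so we obtain all pivots of $A$. ∎

## 7. Homology bases and other fields

**A basis of $H_1(G)$.** Take the spanning forest of the edges that do not close a cycle when inserted. For each infinite bar $[s,\infty)$, take the fundamental cycle of $e_s$; its youngest edge is $e_s$. These cycles and the nonzero reduced relation columns have distinct youngest edges, one for each edge that closes a cycle. Together they form a basis of $Z_m$. Thus each algorithm also gives a basis of $H_1(G)$, specified by the forest and a list of edges.

**Other fields.** Relation matrices have entries $0,\pm1$, so the barcode depends only on the characteristic. The algorithm for (d) works over any field, counting field operations.

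Parts (a) and (b) also hold in characteristic zero, with the same bounds on bit complexity. Each of the polynomially many top-left ranks is certified by a nonzero integer minor, of absolute value at most $2^m$ by Hadamard's inequality. Reduction modulo a random prime with $O(\log m)$ bits therefore preserves all pivots with high probability. Any fixed rational scheme for matrix multiplication remains valid modulo all but finitely many primes.
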